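# An Exact Transverse Momentum Ordered Form of the Angular Ordered Shower, and its Use in NLO Matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** The POWHEG method rests on a reorganisation of the angular ordered shower that generates the hardest emission first, and that holds up to subleading logarithms. We replace it with an identity. The angular ordered shower has exactly the same distribution as a Markov shower that generates *all* its emissions in order of decreasing hardness, with positive kernels and no truncated showers. For timelike showers the new kernels differ from the usual ones by a uniformly bounded factor $1+O(\alpha_s)$, and a veto algorithm samples them exactly. We also treat backward evolution at any $x$, compute the $\alpha_s^2$ logarithm missed by the original formula, and give an NLO matching formula that reduces exactly to the shower when the matrix element does.

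## 1. Introduction

A fixed order calculation describes the few hardest emissions in an event, and a parton shower describes the rest. The two are most easily combined when the shower produces its emissions in order of hardness. Colour coherence, however, is most simply expressed by ordering them in angle [2], and the hardest emission can then occur anywhere in the sequence.

Nason [1] resolved this conflict for one emission. He showed that the hardest emission can be generated first, with a modified Sudakov form factor $\Delta_R$, if it is then dressed with vetoed showers and a truncated shower. Replacing its kernel with the exact matrix element gives the POWHEG method [1,3]. Hamilton, Richardson and Tully [4] extended the reorganisation to all emissions above a merging scale; see also [5].

Matching has since reached NNLO [6,7], and positivity can be guaranteed at NLO [8]. The recent methods that correct several successive emissions [9,10] use showers that are already ordered in hardness. For the angular ordered shower, the best available reorganisation is, to our knowledge, still that of refs. [1,4]. It has three limitations.

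- It is approximate. The momentum fractions in the remnant Sudakov factors are set to one, and the error is not bounded. This matters because a leading power mismatch between matching and shower, at any order in $\alpha_s$, generically produces spurious super-leading logarithms [10,11].
- It divides the emissions into two classes at a single scale. It does not give an evolution in hardness whose steps can be corrected one at a time.
- For initial state radiation, ref. [1] assumes that $x$ is not small.

The present work removes these limitations. The main result is statement (III) of Sec. 4: the whole angular ordered shower can be generated in order of decreasing hardness without changing the distribution of events. The hardness is the transverse momentum, except for splittings with no soft singularity, where we use its kinematic maximum.

The strategy is to notice that a branching forbids further branchings on its line in an interval of the evolution scale, whose length is comparable to its transverse momentum. A line is therefore a one-dimensional gas of non-overlapping rods. Ordering in hardness means adding the rods roughly from the longest to the shortest, and the exact rate for adding a rod is a ratio of partition functions.

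Sections 2 and 3 define the shower and the partition function. Section 4 proves the reordering, and Sec. 5 gives algorithms and bounds. Section 6 computes the error of the original formula. NLO corrections and initial state showers are treated in Secs. 7 and 8. Section 9 compares with other methods, and Sec. 10 concludes.

## 2. The angular ordered shower

### 2.1 Kinematics

We use the scale $q=E\theta$, the square root of the variable $t$ of ref. [1]. A vertex $v$ is labelled by $q$, an azimuth $\phi$, the flavours of the daughters, and the momentum fraction $z>1/2$ of the more energetic daughter. We call this the *leading* daughter, and the other the *emitted* one. Define

$$\omega=(1-z)q,\qquad p_T=z(1-z)q. \tag{2.1}$$

Angular ordering means that the emitted daughter starts its shower at $\omega$, and the leading daughter at $zq=q-\omega$. The branching rate is

$$dF(v)=\frac{\alpha_s(p_T)}{\pi}\,P(z)\,\theta(p_T-k_0)\,\frac{dq}{q}\,dz\,\frac{d\phi}{2\pi}, \tag{2.2}$$

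with a cutoff $k_0>0$. A vertex is *ordinary* if the leading daughter has the flavour of the mother, and *flavour changing* otherwise. The kernels are:

| Mother | Ordinary | Flavour changing |
|---|---|---|
| quark | $C_F\dfrac{1+z^2}{1-z}$ | $C_F\dfrac{1+(1-z)^2}{z}$ |
| gluon | $2C_A\dfrac{[1-z(1-z)]^2}{z(1-z)}$ | $n_f[z^2+(1-z)^2]$ |

A parton starting at $a$ first branches at $v$ with probability $dF(v)\exp(-\int_{q<q'<a}dF)$, and its daughters evolve independently. Their starting scales exceed $k_0$ and add up to $q$, so the tree is finite.

An event is this labelled tree. Momenta are reconstructed from the labels once the tree is complete. Two algorithms with the same distribution of trees therefore agree for every observable, infrared safe or not.

### 2.2 Hardness

We define the hardness of a vertex as

$$\kappa(v)=\begin{cases}p_T & \text{ordinary vertex},\\ q/4 & \text{flavour changing vertex}.\end{cases} \tag{2.3}$$

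For gluons alone, the case discussed in ref. [1], $\kappa$ is just $p_T$. In all cases

$$\omega/2\le\kappa\le q/4 . \tag{2.4}$$

We need the following version of the hardest line lemma of ref. [1].

**(I)** *A vertex is harder than every vertex in the shower of its emitted daughter. A flavour changing vertex is harder than all its descendants.*

Indeed, a vertex in the shower of the emitted daughter has $q'<\omega$, so $\kappa'<\omega/4<\kappa$. Any descendant has $q'<q$, so $\kappa'<q/4$.

### 2.3 Branchings as rods

Follow the leading daughter at each branching. After a vertex $v$, no vertex can occur on this line in the interval

$$I(v)=(q-\omega,\,q),$$

which we call the *rod* of $v$. Outside the rods the rate is $dF$, whatever happened earlier. A line of fixed flavour can thus be generated by throwing a Poisson process of intensity $dF$, scanning it downwards in $q$, and discarding every point that lies in the rod of a retained point. This is the classical model of a counter with dead time [14].

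## 3. A line without hard emissions

### 3.1 Notation

Fix $p\ge k_0$. A vertex is *hard* if $\kappa>p$ and *soft* otherwise. Hard vertices require $q>4p$, and all flavour changing vertices with $q>4p$ are hard. Soft vertices have $\omega\le2p$.

For a given flavour, let $\lambda(q)\,dq$ be the total rate of hard vertices. Let $dF_s$ be the restriction of $dF$ to soft ordinary vertices, and $\nu(q)\,dq$ its total rate. We define

$$\Delta_R(a,p)=e^{-\int_0^a\lambda},\qquad \Lambda(v)=\int_{I(v)}\lambda,\qquad c(a,b)=\int dF_s(v)\,\theta(q<a)\,\theta\big(b\in I(v)\big), \tag{3.1}$$

and $c(b)=c(\infty,b)$. No rod covers $0$, so $c(0)=0$. Flavour labels, and often the dependence on $p$, are left implicit.

The factor $\Delta_R$ is the form factor of ref. [1]. The ratio $e^{\Lambda(v)}=\Delta_R(zq,p)/\Delta_R(q,p)$ is what is dropped there by setting $z=1$ in the remnants.

### 3.2 The line factor

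A *configuration* on $(b,a)$ is a finite set of soft ordinary vertices whose rods are disjoint and contained in $(b,a)$. Let $\bar U$ be the union of the rods and $U$ the rest of $(b,a)$. The weight of a configuration and the *line factor* are

$$dW=\prod_j dF_s(v_j)\;e^{-\int_U(\nu+\lambda)},\qquad G_p(a,b)=\int dW . \tag{3.2}$$

The integral includes the sum over the number of vertices. The empty configuration shows that $G_p>0$. We use three further properties.

**(a)** Apply the scan of Sec. 2.3 to the hard and the soft ordinary vertices in $(b,a)$. Then $G_p(a,b)$ is the probability that no hard point is retained and no retained rod covers $b$. This certainly happens if the Poisson process contains no hard point and no rod covering $b$. Hence

$$e^{-\int_b^a\lambda-c(a,b)}\le G_p(a,b)\le1 . \tag{3.3}$$

**(b)** The weight factorises. Configurations that leave a point $y$ uncovered have total weight $G_p(a,y)G_p(y,b)$. Those that contain a given $v$ have weight $dF_s(v)\,G_p(a,q)\,G_p(q-\omega,b)$.

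**(c)** In the actual shower, for $b\ge4p$, $G_p(a,b)$ is the probability that the leading line gets from $a$ to $b$ with no hard vertex and with $b$ uncovered. By (I), $G_p(a,0)$ is the probability that the entire shower started at $a$ has no hard vertex. In particular $G_p(a,0)=1$ for $a\le4p$.

Omitting the soft flavour changing vertices from (3.2) does not affect (c). They occur only at $q\le4p$, where no hard vertex can follow.

## 4. Ordering all emissions in hardness

Consider any number of primary partons, with starting scales $Q_i$. By (I), a soft vertex with a hard descendant is ordinary, and that descendant lies on its leading side. Erasing the soft vertices therefore leaves the hard ones joined by lines of constant flavour. We call the result the *skeleton* $T_p$.

Each line of the skeleton is a pair $(a,b)$. Here $a$ is the starting scale given by the hard vertex above it, or $Q_i$. For an internal line $b>4p$ is the scale of the hard vertex below it. For an external line $b=0$.

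A vertex $v$ with $I(v)\subset(b,a)$ can be *inserted* in a line $(a,b)$. This replaces the line by the three lines

$$(a,q),\qquad(q-\omega,b),\qquad(\omega,0).$$

Whatever hung from the old line now hangs from the second of these. The labels of the existing vertices are unchanged. We write $T+v$ for the new tree.

We prove two statements.

**(II)** *The skeleton has the probability density*

$$w_p(T)=\prod_{v\in T}dF(v)\prod_{(a,b)\in T}G_p(a,b). \tag{4.1}$$

*Given the skeleton, the soft radiation from different lines is independent. On an internal line it is distributed as $dW/G_p$.*

**(III)** *Start from the bare primary lines at $p=\max_i Q_i/4$, and lower $p$ to $k_0$. On each line $(a,b)$, insert vertices of hardness $\kappa(v)=p$, with $I(v)\subset(b,a)$, at the rate $K(v)\,dF(v)$, where*

$$\boxed{\;K(v)=\frac{G_p(a,q)\,G_p(q-\omega,b)}{G_p(a,b)}\;} \tag{4.2}$$

*The resulting Markov process has the same law as the family of skeletons $T_p$. In particular, its final tree is distributed exactly as the angular ordered shower.*

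A flavour changing vertex of hardness $p$ has $q=4p$. It can only be inserted in an external line, and $G_p(q-\omega,0)=1$ whatever the new flavour.

To prove (II), follow the leading line from a starting scale $a$. By property (c), either there is no hard vertex, with probability $G_p(a,0)$, or the first one is $v$, with density $G_p(a,q)\,dF(v)$. The showers emitted at the soft vertices contain no hard vertex, by (I), so each sums to one. After $v$ the two daughters evolve independently. Iterating gives (4.1). Leaving the soft vertices unintegrated gives the second assertion.

To prove (III), note first that two vertices have equal hardness with probability zero. Let $T$ have $n$ vertices, the softest of hardness $p_0$. For $p\le p_0$, the argument just given shows that $w_p(T)$ is the density for the $n$ hardest vertices to form $T$, with no other vertex harder than $p$.

If some other vertex is harder than $p$, let $v$ be the hardest of them. By (I), the $n+1$ hardest vertices form a tree $T+v$, obtained by insertion in exactly one line of $T$. Its density is $w_{\kappa(v)}(T+v)$. Thus

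$$w_p(T)=w_{p_0}(T)-\sum_{\rm lines}\int_{p<\kappa(v)<p_0}w_{\kappa(v)}(T+v). \tag{4.3}$$

From (4.1), with $\kappa=\kappa(v)$,

$$w_\kappa(T+v)=w_\kappa(T)\,dF(v)\,K(v)\,G_\kappa(\omega,0). \tag{4.4}$$

The last factor is one, because $\omega\le2\kappa$. Equation (4.3) is then a linear equation for $w_p(T)$, with solution

$$\frac{w_p(T)}{w_{p_0}(T)}=\exp\Big[-\sum_{\rm lines}\int_{p<\kappa(v)<p_0}K\,dF\Big]. \tag{4.5}$$

Given the $n$ hardest vertices, the next one therefore has density $K\,dF$ times the factor (4.5) at $p=\kappa(v)$. This is the law of the next step of the stated process. For $n=0$ the same holds with $p_0=\max_i Q_i/4$, where $w_{p_0}=1$. Induction on $n$ identifies the two laws. Every vertex has $\kappa>k_0$, so $T_{k_0}$ is the whole event, and the proof is complete.

No expansion in the coupling or in logarithms has been made. The proof does not use the form of $P$ or of $\alpha_s$, so it also covers corrected kernels that are non-negative and depend only on the labels of the vertex.

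It also applies to the hardness $\frac q4[4z(1-z)]^\beta$ for ordinary vertices, with $0\le\beta\le1$, since (2.4) still holds. The choice $\beta=1/2$ orders these vertices in virtuality. The choice $\beta=0$ gives $K=1$ and returns the original shower. From now on we use (2.3).

## 5. Monte Carlo implementation

### 5.1 Two algorithms

Neither algorithm needs the value of $G_p$. The first is an exact replacement for the truncated shower. Define

$$d\tilde F=e^{\Lambda(v)}dF_s ,$$

and let $\nu(q)+\delta(q)$ be its total rate at scale $q$.

**Algorithm A**, for a line $(a,b)$ at a given $p$:

1. Generate the leading line from $a$ in the usual angular ordered way, with kernel $d\tilde F$, until the scale falls to $b$ or below.
2. If a rod covers $b$, start again.
3. Accept the configuration with probability $\exp(-\int_{\bar U}\delta)$. Otherwise start again.

The second algorithm generates the process (III). For a vertex $v$ of hardness $p$, define

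$$M(v)=e^{\Lambda(v)+c(q,\,q-\omega)}. \tag{5.1}$$

For $y\in I(v)$, let $\chi(y)$ be $\lambda(y)$ plus the rate, at scale $y$, of soft ordinary vertices whose rod covers $q-\omega$. Then $\int_{I(v)}\chi=\ln M$.

**Algorithm B:**

1. Generate the next trial vertex $v$ in decreasing hardness, with rate $M\,dF$ on each line and with its rod inside that line.
2. Draw an auxiliary configuration on that line with Algorithm A, at $p=\kappa(v)$.
3. Veto the trial if the configuration covers $q$ or $q-\omega$. Otherwise insert $v$ with probability $\exp(-\int_{\bar U\cap I(v)}\chi)$.
4. Discard the auxiliary configuration and continue from $\kappa(v)$.

### 5.2 Exactness and bounds

For the bounds we take $C_A=3$, $C_F=4/3$, $n_f\le6$ and a non-increasing coupling. Put

$$\eta(\omega)=\frac{27}{4\pi}\,\alpha_s\big(\max(\omega/2,k_0)\big),\qquad \epsilon(p)=\frac1p\int_0^p\eta(\omega)\,d\omega,\qquad D=\tfrac32\,2^\epsilon\epsilon^2 . \tag{5.2}$$

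For a fixed coupling, $\epsilon=27\alpha_s/4\pi$. In general $\epsilon(p)$ is non-increasing and $\epsilon(p)\ge\eta(p)$. For the QCD running coupling it is of order $\alpha_s(p)$ at large $p$.

**(IV)** *Algorithm A returns configurations distributed as $dW/G_p$. If $b=0$ or $b\ge4p$, each attempt succeeds with probability at least $e^{-\epsilon/2-D}$, and*

$$0\le\ln G_p(a,b)+\int_b^a\lambda+c(a,b)\le D. \tag{5.3}$$

**(V)** *Let $u=\kappa(v)/q\le1/4$. On any line of any skeleton,*

$$1-6(2e)^\epsilon\epsilon\,u\;\le\;K\;\le\;M\;\le\;\min\Big\{(2e)^\epsilon,\;e^{4\epsilon u\ln(e/u)}\Big\}, \tag{5.4}$$

$$\ln K=\Lambda(v)-c(a,q)+c(a,b)-c(q-\omega,b)+r,\qquad -D\le r\le2D. \tag{5.5}$$

**(VI)** *Algorithm B accepts a trial with probability exactly $K/M$, and $K/M\ge e^{-9\epsilon/4-D}$. It therefore generates the process (III).*

Thus $K=1+O(\alpha_s)$ with no large logarithms, and $K\to1$ as a power in the soft limit $u\to0$. Equation (5.5) gives its first order term with a uniform $O(\alpha_s^2)$ remainder. The bounds do not depend on the hard scale or on the multiplicity, and they hold arbitrarily deep in the Sudakov region.

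For a fixed $\alpha_s=0.118$, the success probabilities in (IV) and (VI) exceed $0.78$ and $0.50$. Near a realistic cutoff $\epsilon$ is not small and the bounds are weaker, but the algorithms remain exact.

### 5.3 Elementary estimates

For $z>1/2$, the ordinary kernels obey $(1-z)P\le27/4$. For the gluon, $(1-z)P$ is convex and takes this value at $z=1/2$. The flavour changing kernels obey $P\le27/4$. Since $p_T\ge\omega/2$, integrating over $\phi$ gives

$$dF_{\rm ord}\le\eta(\omega)\frac{dq}{q}\frac{d\omega}{\omega},\qquad dF_{\rm fc}\le\eta(\omega)\frac{dq\,d\omega}{q^2}.$$

Hard ordinary vertices have $p<\omega<q/2$, and contribute at most $(\epsilon/q)\ln(q/2p)$ to $\lambda$. Flavour changing ones contribute at most $\epsilon/2q$. Hence

$$\lambda(q)\le\frac\epsilon q\ln\frac qp\;\theta(q-4p). \tag{5.6}$$

This bound is largest at $q=4p$. Any rod of length at most $2p$ therefore has

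$$\Lambda\le\epsilon\ln2 . \tag{5.7}$$

A soft rod covering $y$ has $y<q<y+\omega$ and $\omega\le\min(2p,y)$. So $c(y)\le y^{-1}\int_0^{\min(2p,y)}\eta$, which gives

$$c(y)\le\epsilon\min(1,2p/y)\qquad(y\ge p). \tag{5.8}$$

Finally, using $e^\Lambda-1\le2^\epsilon\Lambda$ and exchanging the order of integration,

$$\int_0^\infty\delta\le2^\epsilon\int\lambda(y)\,c(y)\,dy\le2^\epsilon\epsilon^2\,\frac{1+\ln4}{2}<\frac54\,2^\epsilon\epsilon^2 . \tag{5.9}$$

### 5.4 Proofs

We begin with (IV). An attempt produces and accepts a given configuration with density

$$\prod_j e^{\Lambda(v_j)}dF_s(v_j)\;e^{-\int_U(\nu+\delta)}\;e^{-\int_{\bar U}\delta}=dW\;e^{\int_b^a(\lambda-\delta)},$$

where we used $\sum_j\Lambda(v_j)=\int_{\bar U}\lambda$. The last factor is independent of the configuration. The output therefore has law $dW/G_p$, and the success probability is

$$A=G_p(a,b)\,e^{\int_b^a(\lambda-\delta)}. \tag{5.10}$$

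The lower bound in (5.3) is (3.3). With (5.8) and (5.9) it gives $\ln A\ge-\epsilon/2-D$.

For the upper bound, let $\Pi$ be the probability that step 1 covers $b$, so that $\ln A\le-\Pi$. If $b=0$, then $\Pi=c(a,b)=0$. If $b\ge4p$, then $\Pi$ is the integral of $d\tilde F(v)$ over rods covering $b$, weighted by the probability that their upper end $q$ is itself uncovered. That probability is at least $1-2^\epsilon c(q)\ge1-2^\epsilon\epsilon/2$. Thus

$$\Pi\ge c(a,b)\,(1-2^\epsilon\epsilon/2)\ge c(a,b)-2^\epsilon\epsilon^2/4 .$$

Inserting this and (5.9) in (5.10) proves (5.3).

We turn to (V). Equation (5.5) follows by applying (5.3) to the three factors in (4.2).

For (5.4), let $N$ be the probability that the output of Algorithm A covers neither $q$ nor $q-\omega$. Property (b) gives

$$K=\frac{N}{G_p(q,q-\omega)}. \tag{5.11}$$

By (3.3), $N\le K\le M$. Now $q-\omega\ge q/2\ge2p$, so (5.6)–(5.8) give

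$$\Lambda(v)\le\min\{\epsilon\ln2,\;4\epsilon u\ln(1/u)\},\qquad c(q)\le2\epsilon u,\qquad c(q-\omega)\le4\epsilon u\le\epsilon . \tag{5.12}$$

These prove the bounds on $M$.

To bound $N$ from below, take $y\ge2p$. By property (b), the probability that $y$ is covered is

$$\int_{y\in I(v')\subset(b,a)}dF_s(v')\,\frac{G_p(a,q')\,G_p(q'-\omega',b)}{G_p(a,b)}\le\int_{y\in I(v')}\frac{dF_s(v')}{G_p(q',q'-\omega')}\le(2e)^\epsilon c(y).$$

The first inequality uses (b) again. The second uses (3.3), (5.7) and (5.8), which apply because $q'-\omega'\ge q'/2>p$. Adding the cases $y=q$ and $y=q-\omega$ gives $N\ge1-6(2e)^\epsilon\epsilon u$, which completes (V).

For (VI), the auxiliary configurations that leave both ends of $I(v)$ uncovered factorise into three parts. The two outer parts give $G_p(a,q)G_p(q-\omega,b)$. The part inside $I(v)$, including the acceptance probability, gives

$$\int\prod_j dF_s(v_j)\,e^{-\int_U(\nu+\lambda)-\int_{\bar U}\chi}=\frac1M\int\prod_j dF_s(v_j)\,e^{-\int_U(\nu+\lambda-\chi)} .$$

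Here $\nu+\lambda-\chi$ is precisely the rate of soft ordinary vertices whose rods stay inside $I(v)$. The last integral is the total probability of a line generated with that rate, and equals one. Dividing by $G_p(a,b)$ gives the acceptance $K/M$. The veto algorithm then turns the trial rate $M\,dF$ into $K\,dF$.

Since $c(a,b)\ge c(q-\omega,b)$, eq. (5.5) gives $\ln K\ge-\epsilon/2-D$. Together with $\ln M\le(1+\ln2)\epsilon$, this proves the stated bound.

### 5.5 Completing an event

Algorithm B is needed only for the steps that one wishes to correct. By (II), a skeleton at any $p$ can be completed in one go:

- Fill each line with Algorithm A.
- On an external line, keep only the vertices with $q>4p$. Continue with the ordinary shower from the smallest of $a$, $4p$ and the lower end of the last rod kept.
- Shower the emitted daughters of the new vertices in the ordinary way. By (I), no veto is needed.

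## 6. The largest $p_T$ emission

For one primary parton starting at $Q$, the exact density of the hardest vertex is

$$dF(v)\,G_p(Q,q)\,G_p(q-\omega,0),\qquad p=\kappa(v).$$

Refs. [1,4] use $dF(v)\,\Delta_R(Q,p)$ instead. Let $\rho$ be the ratio of the first to the second. Equation (5.3) gives

$$1\le\frac{G_p(Q,0)}{\Delta_R(Q,p)}\le e^D,\qquad \ln\rho=\Lambda(v)-c(Q,q)+r,\quad0\le r\le2D. \tag{6.1}$$

So $\Delta_R$ gives the cumulative distribution of the hardness with a relative error $O(\alpha_s^2)$ that contains no logarithm. The joint distribution with $z$ is less accurate.

Take gluons only and a fixed coupling. With $u=z(1-z)$, $u'=z'(1-z')$ and $\ln_+=\max(\ln,0)$, define

$$h(z)=\int_{1/2}^1dz'\,P(z')\Big[\ln_+\min\Big(\frac1z,\frac{u'}u\Big)-\ln_+\min\Big(\frac1{z'},\frac u{u'}\Big)\Big]. \tag{6.2}$$

**(VII)** *For $k_0\ll q<Q/2$, the density $dF\,\Delta_R$ misses at order $\alpha_s^2$ the non-vanishing term*

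$$\Big(\frac{\alpha_s}{\pi}\Big)^2P(z)\,h(z)\,dz\,\frac{dq}{q}. \tag{6.3}$$

*As $\alpha_s\to0$ with $k_0\le Qe^{-1/\alpha_s}$, the total variation distance between the two laws of the hardest vertex is*

$$\frac{\alpha_s^{3/2}}{4\pi\sqrt{C_A}}\int_{1/2}^1P(z)\,|h(z)|\,dz\;\big(1+o(1)\big). \tag{6.4}$$

To prove this, write the scale of a second vertex as $sq$. It contributes to $\Lambda(v)$ if $z<s<1$ and $su'>u$. It contributes to $c(Q,q)$ if $1<s<1/z'$ and $su'<u$; for $q<Q/2$ the condition $sq<Q$ is automatic. Integrating over $ds/s$ gives

$$\Lambda(v)-c(Q,q)=\frac{\alpha_s}{\pi}h(z)+O(\alpha_sk_0/q),$$

and (6.3) follows from (6.1). At $z=1/2$ the first term of (6.2) vanishes and the second does not, so $h(1/2)<0$. As $h$ is continuous, the coefficient in (6.4) is strictly positive.

Both laws assign the same probability to no emission, since there are no soft vertices at $p=k_0$. Their distance is therefore

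$$\frac12\int dF\,\Delta_R\,|\rho-1|=\frac12\int dF\,\Delta_R\,|\Lambda-c(Q,q)|+O(\alpha_s^2),$$

where we used $\int dF\,\Delta_R\le1$. By (5.12), $|\Lambda-c|\le4\epsilon u\ln(e/u)$, which is integrable against $P(z)\,dz$. The range $q>Q/2$ thus contributes $O(\alpha_s^2)$, and so does the $k_0/q$ term.

With $L=\ln(Q/p)$ we have $-\ln\Delta_R=(\alpha_s/\pi)[C_AL^2+O(L+1)]$. Set $\xi=\sqrt{\alpha_s}\ln(Q/q)$. At fixed $z$ and $\xi$, $\Delta_R$ tends to $e^{-C_A\xi^2/\pi}$. Since $L\ge\ln(Q/q)$, it is also bounded by a fixed Gaussian in $\xi$. Dominated convergence and

$$\int_0^\infty e^{-C_A\xi^2/\pi}\,d\xi=\frac{\pi}{2\sqrt{C_A}}$$

give (6.4).

The bracket in (6.2) is antisymmetric in $z$ and $z'$, so $\int Ph\,dz=0$. This is why the logarithm (6.3) does not appear in the $p_T$ spectrum. The term lies beyond the accuracy claimed in ref. [1], but it is of the order at which NNLO matching works. No choice of truncated shower can supply it once the labels of the hardest vertex are fixed.

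## 7. NLO corrections

### 7.1 The first emission

As in ref. [1], let $B$ be the Born term, $R$ the real emission term, and $\bar B$ the NLO cross section at fixed Born kinematics $\Phi_B$. We assume that $R$ is split into one term for each primary parton. We also assume that the phase space $d\Phi_B\,d\Phi_r$ of each term is parametrised by $\Phi_B$ and $v$, through the shower's own momentum reconstruction. Labels with $q>Q_i$ are allowed; for them the upper line is absent and we set $K=1$.

With the sum over primary partons and the cut $p_T>k_0$ understood, define

$$d\mu(v)=K(v)\,\frac RB\,d\Phi_r ,$$

$$d\sigma=\bar B\,d\Phi_B\Big[e^{-\int d\mu}+\int d\mu(v)\;e^{-\int_{\kappa'>\kappa(v)}d\mu}\;\mathbb S(v)\Big]. \tag{7.1}$$

Here $\mathbb S(v)$ is the process (III) continued from the skeleton with the single vertex $v$.

The bracket is a probability distribution, so the weights are positive whenever $\bar B$ is. The hardness vanishes in every singular limit, and $K=1+O(\alpha_s)$ by (V). Hence (7.1) has the same expansion through NLO as the formula of ref. [1], whose accuracy for infrared safe observables is shown in ref. [3], up to power corrections in $k_0$.

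The new property concerns all orders.

**(VIII)** *At fixed $\Phi_B$, the total variation distance between the complete events of (7.1) and those of the angular ordered shower is at most*

$$\int K\,\Big|\frac RB\,d\Phi_r-dF\Big| . \tag{7.2}$$

*In particular, it is zero if the matrix element equals its shower approximation.*

Here $dF$ is taken to vanish for $q>Q_i$. By (III), the first vertex of the shower is the hardest point of a Poisson process of intensity $K\,dF$. In (7.1) it is the hardest point of one of intensity $d\mu$. Couple the two processes so that they share the common part of their intensities. They then differ with probability at most (7.2). When they agree, use the same continuation, and the events coincide.

By (VII), the original prescription does not have this property.

### 7.2 Several emissions

Multiply the rates of the first $n$ steps of (III) by bounded factors $r_j\ge0$, which may depend on the preceding vertices. Comparing the densities step by step, the law of the complete event changes by the factor

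$$\prod_{j=1}^n r_j(v_j)\,\exp\Big[-\sum_{\rm lines}\int_{\kappa_j<\kappa<\kappa_{j-1}}(r_j-1)\,K\,dF\Big], \tag{7.3}$$

with $\kappa_0=\max_iQ_i/4$. If the event has only $m<n$ vertices, the product ends with the exponential for $j=m+1$, taken down to $k_0$.

The factor (7.3) depends only on the $n$ hardest vertices, so the conditional law of everything else is exactly that of the angular ordered shower. For $n=2$ this is the separation of the two hardest emissions that ref. [1] proposed as a step towards NNLO.

Similarly, drawing a skeleton from (4.1) and completing it as in Sec. 5.5 gives the same distribution for every $p$. A merging scheme built on these weights has no merging scale dependence at all when the matrix elements equal their shower approximations.

## 8. Initial state showers

### 8.1 Backward evolution

We use backward evolution [16] in the variables of ref. [12]. A vertex at $(q,z)$, with $0<z<1$, replaces the incoming parton $(i,x)$ by $(j,x/z)$. The spacelike line continues from $q$. A timelike parton is emitted, with starting scale and transverse momentum $\omega=(1-z)q>k_0$. The rate is

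$$dF_{ij}(v)\,\frac{f_j(x/z,q)}{z\,f_i(x,q)},$$

where $dF_{ij}$ is the analogue of (2.2). As in ref. [1], the densities obey the shower's own evolution equation,

$$\frac{\partial f_i(x,q)}{\partial q}=\sum_j\int\frac{dF_{ij}}{dq}\,\frac{f_j(x/z,q)}{z}-\gamma_i(q)f_i(x,q), \tag{8.1}$$

with $\gamma_i$ the rate in the Sudakov exponent. We assume that they are positive for $0<x<1$.

The probability of no emission from $q$ down to $q'$ is $e^{-\int_{q'}^q\gamma_i}f_i(x,q')/f_i(x,q)$. The densities cancel between successive steps. A complete spacelike chain therefore has the weight

$$\prod_l\frac{dF(v_l)}{z_l}\;e^{-\int_{k_0}^Q\gamma_{\iota(q)}}\;\frac{f_{\iota(k_0)}\big(x/\prod_lz_l,\,k_0\big)}{f_{\iota(Q)}(x,Q)}, \tag{8.2}$$

where $\iota(q)$ is the flavour of the line at scale $q$.

### 8.2 Ordering in hardness

Set $\kappa=\omega$ if the spacelike flavour is preserved, and $\kappa=q$ otherwise. Then (I) still holds, with the timelike parton as the emitted daughter.

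For a skeleton at level $p$, let $X$ be $x$ divided by the product of the $z$'s of its spacelike vertices. Let $i$ be the flavour of its outermost line. Let $Z$ be the product of the $z$'s of a Poisson process on $p<q<Q$ with intensity $dF_{\iota(q)\iota(q)}\,\theta(\omega<p)$. Define the smeared densities

$$\hat f_j(y)=\Big\langle\frac1Z\,f_j\Big(\frac yZ,\,p\Big)\Big\rangle . \tag{8.3}$$

**(IX)** *Statement (III) extends to backward evolution at any $x$. The timelike rates are unchanged, and spacelike vertices of hardness $p$ are inserted at the rates*

$$dF_{\iota(q)\iota(q)}(v)\,\frac{\hat f_i(X/z)}{z\,\hat f_i(X)}\quad(p<q<Q),\qquad\qquad dF_{ij}(v)\,\frac{\hat f_j(X/z)}{z\,\hat f_i(X)}\quad(j\ne i,\;q=p). \tag{8.4}$$

To prove this, sum (8.2) over the soft vertices. Their timelike showers contain no hard vertex and sum to one. Below $q=p$ all vertices are soft, and by (8.1) their sum rebuilds $f_i(\cdot,p)$.

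Above $q=p$ the soft vertices preserve flavour and block no interval. They enter the last factor of (8.2) only through the product of their $z$'s, so their sum is the Poisson average (8.3), up to normalisation. The spacelike part of $w_p(T)$ is thus

$$\mathcal N_p\,\prod_{\rm hard}\frac{dF(v_l)}{z_l}\;\frac{\hat f_i(X)}{f_{\iota(Q)}(x,Q)} .$$

Both $\mathcal N_p$ and the law of $Z$ depend on $T$ only through $\iota(q)$ for $q>p$. An insertion of hardness $p$ leaves this function unchanged. Its new timelike line has $G_p(\omega,0)=1$. The ratio $w_p(T+v)/w_p(T)$ is therefore (8.4), and the argument of (4.3)–(4.5) applies unchanged.

The smearing contains no large logarithm. Use $1-Z\le\sum(1-z)$, and $(1-z)P\le2C_A/z$ for both diagonal kernels. At fixed coupling,

$$\langle1-Z\rangle\le\frac{2C_A\alpha_s}{\pi}\int_p^\infty\frac{dq}{q}\int_{1-p/q}^1\frac{dz}{z}=\frac{\pi C_A}{3}\,\alpha_s .$$

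At lowest order, (8.4) thus involves the ordinary densities at the scale $p$, as in $p_T$ ordered backward evolution. A related rewriting for primary emissions, at logarithmic accuracy, appears in ref. [17]. We claim no analogue of the uniform bounds (V) here, since the ratios depend on the shape of the densities.

## 9. Comparison with other methods

### 9.1 Truncated showers

The expansion of the shower around its hard vertices appears in ref. [1] for one vertex and in ref. [4] for several. Statement (II) is that expansion, kept exact. Those papers simplify it by setting $z=1$ in the remnants, which turns $G_p(a,b)$ into $\Delta_R(a,p)/\Delta_R(b,p)$, the CKKW line weight [20].

The new elements are the evolution in hardness (III), its exact sampling, and the bounds. Algorithm A is a small change to an existing truncated shower: a factor $e^\Lambda$ in the kernel and two rejection tests. Its probabilistic ingredients are classical. They are dead time counters [14], the factorisation property (b) of regenerative processes [15], and rejection sampling.

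### 9.2 Matrix element corrections and MC@NLO

Seymour's correction of the hardest emission so far [18] and MC@NLO [19] also leave the shower unchanged when the matrix element equals the shower kernel. They achieve this by not reordering the shower. The first relies on the shower covering the phase space that it corrects, and the second can give negative weights. Equation (7.1) has the same property while generating the hardest emission first, over the whole parametrised phase space.

### 9.3 Showers ordered in hardness

Iterated corrections [9,10] and interleaved evolution [21] need a shower that proceeds step by step in hardness. Statement (III) provides one that is equivalent to the angular ordered shower. The disordered showers of ref. [22] have a different aim: they relax the ordering of a dipole shower in order to change its double soft distribution.

Ref. [10] requires the matched emissions to reproduce, in the infrared, exactly the way the shower would generate them. In (7.3) the reordering introduces no mismatch of its own, so any mismatch comes from $r_j\ne1$. Such a mismatch does remain wherever the shower lacks the true singular limits, for example the double soft and triple collinear ones.

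## 10. Conclusions

The angular ordered shower is exactly equivalent to a shower ordered in hardness, in which each new branching is inserted in an existing line. For timelike showers the only change to the kernel is the factor (4.2), which is positive, uniformly close to one at weak coupling, and exactly samplable. For spacelike showers the densities are replaced by (8.3). This extends the reorganisation of ref. [1] from the hardest emission to all emissions, and from logarithmic accuracy to an identity.

The result preserves the logarithmic accuracy of the shower but does not raise it. We have not constructed the corrections $r_j$ needed for NNLO, and we report no numerical implementation. The proofs cover showers whose rates depend only on the labels of a vertex and whose momenta are reconstructed afterwards. Recoil schemes that feed back into the branching rates, through vetoes that depend on the rest of the tree [13], would need a separate treatment.

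## References

1. P. Nason, JHEP 11 (2004) 040, hep-ph/0409146.
2. G. Marchesini and B. R. Webber, Nucl. Phys. B238 (1984) 1; Nucl. Phys. B310 (1988) 461.
3. S. Frixione, P. Nason and C. Oleari, JHEP 11 (2007) 070, arXiv:0709.2092.
4. K. Hamilton, P. Richardson and J. Tully, arXiv:0905.3072.
5. S. Höche, F. Krauss, S. Schumann and F. Siegert, arXiv:0903.1219.
6. S. Alioli et al., arXiv:1311.0286.
7. P. F. Monni, P. Nason, E. Re, M. Wiesemann and G. Zanderighi, arXiv:1908.06987.
8. M. van Beekveld et al., arXiv:2504.05377.
9. J. M. Campbell, S. Höche, H. T. Li, C. T. Preuss and P. Skands, arXiv:2108.07133; B. K. El-Menoufi, C. T. Preuss, L. Scyboz and P. Skands, arXiv:2412.14242.
10. M. van Beekveld, K. Hamilton, G. P. Salam, N. Schalch, G. Soyez and S. Zanoli, arXiv:2610.37749.
11. K. Hamilton, A. Karlberg, G. P. Salam, L. Scyboz and R. Verheyen, arXiv:2301.09645.
12. S. Gieseke, P. Stephens and B. R. Webber, JHEP 12 (2003) 045, hep-ph/0310083.
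13. G. Bewick, S. Ferrario Ravasio, P. Richardson and M. H. Seymour, arXiv:1904.11866.
14. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, Wiley (1971).
15. J. F. C. Kingman, *Regenerative Phenomena*, Wiley (1972).
16. T. Sjöstrand, Phys. Lett. B157 (1985) 321.
17. W. Bizoń, P. F. Monni, E. Re, L. Rottoli and P. Torrielli, arXiv:1705.09127.
18. M. H. Seymour, Comput. Phys. Commun. 90 (1995) 95, hep-ph/9410414.
19. S. Frixione and B. R. Webber, JHEP 06 (2002) 029, hep-ph/0204244.
20. S. Catani, F. Krauss, R. Kuhn and B. R. Webber, JHEP 11 (2001) 063, hep-ph/0109231.
21. T. Sjöstrand and P. Z. Skands, Eur. Phys. J. C39 (2005) 129, hep-ph/0408302.
22. M. van Beekveld et al., arXiv:2611.38143.
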